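# A short proof that separation is decidable for two quantifier alternations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place proved that separation and covering are decidable for the classes Pol(𝒞) and Pol(Bool(Pol(𝒞))), for every finite Boolean algebra 𝒞 of languages closed under quotients. This includes separation for the fragment Σ₃ of first-order logic on words. We give a short, self-contained proof of the full theorem. The new idea is to use the values computed by the algorithm as additional letters. The information needed about the lower level then becomes an ordinary separation question over a larger alphabet, and one argument handles both levels.

## 1. Introduction

Let $A$ be a finite alphabet. A *basis* is a finite Boolean algebra $\mathcal C$ of languages over $A$ that is closed under left and right quotients. Write $u\sim v$ if $u$ and $v$ belong to the same languages of $\mathcal C$. Closure under quotients makes $\sim$ a congruence. It has finite index, and $\mathcal C$ consists of the unions of its classes.

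For a class $\mathcal D$ of languages, $\mathrm{Pol}(\mathcal D)$ consists of the finite unions of languages $D_0a_1D_1\cdots a_jD_j$ with $j\ge0$, $D_i\in\mathcal D$ and $a_i\in A$. Its Boolean closure is $\mathrm{BPol}(\mathcal D)$, and $\mathrm{PBPol}(\mathcal D)=\mathrm{Pol}(\mathrm{BPol}(\mathcal D))$.

The *covering problem* for a class $\mathcal P$ takes regular languages $L_0,L_1,\dots,L_m$ as input. It asks whether they are *$\mathcal P$-coverable*, meaning that $L_0$ is contained in a finite union of languages of $\mathcal P$, each disjoint from at least one of $L_1,\dots,L_m$. For classes closed under union, the case $m=1$ is the *separation problem*.

**Theorem 1 (Place [1]).** *For every basis $\mathcal C$, covering and separation are decidable for $\mathrm{Pol}(\mathcal C)$ and for $\mathrm{PBPol}(\mathcal C)$.*

We prove this uniformly: $A$ and the morphism $A^*\to A^*/{\sim}$ may be part of the input. When $\mathcal C$ is generated by the languages $A^*aA^*$, the class $\mathrm{PBPol}(\mathcal C)$ is level 5/2 of the Straubing–Thérien hierarchy, that is, $\Sigma_3(<)$ [8, 9].

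### Previous work

Place and Zeitoun solved separation for $\Sigma_2(<)$ [2] and for $\mathrm{Pol}(\mathcal C)$ and $\mathrm{BPol}(\mathcal C)$ [3]. They also introduced covering and the framework of rating maps [4].

The simplest proof of Theorem 1 that I know of is the original one, which occupies Sections 4–8 of the 58-page paper [1]. The later treatment of bases of group languages [5] uses the same framework. The complexity analysis [6] concerns lower levels, and the recent paper [7] concerns membership for the Boolean levels.

The proof in [1] first characterizes optimal $\mathrm{Pol}(\mathcal C)$-covers for arbitrary multiplicative rating maps, including those with no finite presentation. It applies this result to two auxiliary rating maps, which are themselves defined from the unknown optimal $\mathrm{PBPol}(\mathcal C)$-covers. A second soundness proof and a second completeness proof then justify two mutually recursive fixpoints. The second completeness proof is a double induction on the height and the "idempotent height" of factorization forests.

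### What is new

The contribution is the proof. No better complexity bound is claimed. There are three simplifications.

1. **Computed values become letters.** We reduce $\mathrm{PBPol}$-covering to ordinary $\mathrm{Pol}$-separation of regular languages over an enlarged alphabet. The key step is a short contraction argument (Lemma 5). It replaces the strengthened theorem on $\mathrm{Pol}(\mathcal C)$, both auxiliary rating maps, and the mutual recursion. Rating maps and optimal covers are not needed at all.
2. **One proof serves both classes.** There is one saturation rule besides multiplication, one soundness proof and one completeness proof.
3. **One induction suffices.** Carrying all factors through the induction removes the need for idempotent height and for repairing forests.

Several ingredients are inherited. Saturating a set of pairs (element, subset) comes from [1, 2]. Lemma 2 is a form of the Pin–Weil inequality [10]. The product trick ending Lemma 4, the last-occurrence argument in Lemma 6, and the use of factor-closed sets have counterparts in [1].

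Like [1], we use Simon's factorization forest theorem [11]. The form we need is proved in the appendix, so the proof of Theorem 1 depends on no outside result.

## 2. Monomials and pumping

Let $\approx$ be a congruence of finite index on words. An *$\approx$-monomial of degree $j$* is a language $V_0a_1V_1\cdots a_jV_j$, where the $V_i$ are $\approx$-classes and the $a_i$ are letters. Membership of a word in it is witnessed by *marking* the positions of $a_1,\dots,a_j$. Since $\approx$ is a congruence, the following holds.

> **Exchange principle.** If a marking witnesses that a word belongs to a monomial, then replacing unmarked factors (possibly empty) by $\approx$-equivalent words gives a word of the same monomial.

Write $u\le_{\approx,n}v$ if every $\approx$-monomial of degree at most $n$ that contains $u$ also contains $v$. Explicitly, every factorization $u=u_0a_1u_1\cdots a_ju_j$ with $j\le n$ is matched by a factorization $v=v_0a_1v_1\cdots a_jv_j$ with $u_i\approx v_i$ for all $i$.

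This preorder is contained in $\approx$ (take $j=0$). It is compatible with concatenation (match the marks in the two factors separately). Its associated equivalence is therefore a congruence, and has finite index because there are finitely many monomials of degree at most $n$. Enlarging the alphabet and extending $\approx$ does not change the preorder on the old words.

We use this construction twice:

- $\preceq_k$ denotes $\le_{\sim,k}$, and $\equiv_k$ is its associated congruence.
- $\sqsubseteq_{k,n}$ denotes $\le_{\equiv_k,n}$.

The relations $\preceq_k$ and $\equiv_k$ become finer as $k$ grows. Both equal $\sim$ for $k=0$, so $\sqsubseteq_{0,n}$ is $\preceq_n$.

The $\equiv_k$-classes are the atoms of the Boolean algebra generated by the $\sim$-monomials of degree at most $k$. Hence a language is in $\mathrm{BPol}(\mathcal C)$ exactly when it is a union of $\equiv_k$-classes for some $k$. From now on we treat two cases together.

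- **Case 1:** $\mathcal P=\mathrm{Pol}(\mathcal C)$ and $I=\{0\}$.
- **Case 2:** $\mathcal P=\mathrm{PBPol}(\mathcal C)$ and $I=\mathbb N$.

In both cases, $\mathcal P$ consists of the finite unions of $\equiv_k$-monomials with $k\in I$, and a single $k$ serves for any finitely many languages of $\mathcal P$.

Clearly $\mathcal P$ is closed under marked concatenation $(K,K')\mapsto KaK'$. It is also closed under concatenation. Indeed, for $\equiv_k$-classes $V,V'$, the language $VV'$ is the union of the languages $Va(a^{-1}V')$ for $a\in A$, together with $V$ if $\varepsilon\in V'$, and each $a^{-1}V'$ is a union of classes.

**Lemma 2 (pumping).**

1. *If $y\approx x\approx x^2$ and $p>n$, then $x^p\le_{\approx,n}x^pyx^p$.*
2. *If $y\preceq_k x$ and $x\sim x^2$, then for every $n$ there are $q,q',q''\ge1$ with $x^q\sqsubseteq_{k,n}x^{q'}yx^{q''}$.*

*Proof.* (1) A marking of at most $n$ positions misses some copy of $x$, say the middle one in $x^p=x^i\,x\,x^j$. Exchange this copy for $x^{p-i}yx^{p-j}$.

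(2) Choose $p>k$ with $x^p\equiv_kx^{2p}$, and put $z=x^p(yx^{p-1})x^p$. Since $yx^{p-1}\sim x$, part (1) gives $x^p\preceq_kz$. Since $y\preceq_kx$, we also have $z\preceq_kx^{3p}\equiv_kx^p$. Thus $z\equiv_kx^p\equiv_k(x^p)^2$. Applying part (1) to the congruence $\equiv_k$ gives $x^q\sqsubseteq_{k,n}x^qzx^q$ for $q=p(n+1)$. ∎

## 3. The algorithm

Compute a morphism $\alpha$ from $A^*$ onto a finite monoid $M$ that recognizes $L_0,\dots,L_m$ and all languages of $\mathcal C$. Then $\sim$ induces a congruence on $M$, also written $\sim$, such that $u\sim v$ if and only if $\alpha(u)\sim\alpha(v)$.

Let $N=M\times2^M$, a finite monoid under $(s,X)(s',X')=(ss',XX')$. Informally, we look for the pairs $(s,X)$ such that every finite cover of $\alpha^{-1}(s)$ by languages of $\mathcal P$ has a member whose image contains $X$.

For $S\subseteq N$, let $A_S$ be the alphabet $A$ with one new letter $\langle\sigma\rangle$ for each $\sigma\in S$. Define a morphism $\beta:A_S^*\to N$ by
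$$\beta(a)=(\alpha(a),\{\alpha(a)\})\quad(a\in A),\qquad\beta(\langle\sigma\rangle)=\sigma .$$
Extend $\alpha$ to $A_S^*$ as the first component of $\beta$. Extend $\sim$ by declaring $u\sim v$ when $\alpha(u)\sim\alpha(v)$. The preorders $\preceq_k$ are then defined on $A_S^*$.

For $\sigma\in S$, let $R_S(\sigma)$ be the set of all $r\in M$ with the following property:

> For every $k\in I$ there are $u\in A^*$ and $v\in A_S^*$ with $u\preceq_kv$, $\alpha(u)=r$ and $\beta(v)=\sigma$.

For an idempotent $\sigma=(e,E)$ in $S$, put
$$\sigma^\sharp=(e,\;E\,R_S(\sigma)\,E).$$
This element depends on the current set $S$.

> **Saturation.** Start with $S=\beta(A^*)$. While some idempotent $\sigma\in S$ has $\sigma^\sharp\notin S$, replace $S$ by the submonoid of $N$ generated by $S$ and $\sigma^\sharp$.

The process stops because $N$ is finite.

**Theorem 3.** *In both cases, the following are equivalent.*

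- **(a)** *The languages $L_0,L_1,\dots,L_m$ are not $\mathcal P$-coverable.*
- **(b)** *For all $k\in I$ and $n\in\mathbb N$, there are $w_0\in L_0,\dots,w_m\in L_m$ with $w_0\sqsubseteq_{k,n}w_j$ for $1\le j\le m$.*
- **(c)** *The final set $S$ contains a pair $(s,X)$ with $s\in\alpha(L_0)$ and $X\cap\alpha(L_j)\neq\emptyset$ for $1\le j\le m$.*

*Proof of Theorem 1 from Theorem 3.* By (c), it suffices to make saturation effective, that is, to compute the sets $R_S(\sigma)$.

In Case 1, $R_S((e,E))$ is the $\sim$-class of $e$ in $M$, as one sees by taking $v=\langle(e,E)\rangle$. So conditions (a)–(c) of Case 1 are decidable, uniformly in the alphabet and the basis.

In Case 2, consider the two regular languages $A^*\cap\alpha^{-1}(r)$ and $\beta^{-1}(\sigma)$ over $A_S$, with the basis defined by the extended congruence $\sim$. Since $\sqsubseteq_{0,n}$ is $\preceq_n$, condition (b) of Case 1 for these two languages says exactly that $r\in R_S(\sigma)$. We have just shown that this is decidable. ∎

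It remains to prove Theorem 3.

## 4. Soundness: (c) ⇒ (b) ⇒ (a)

Fix $k\in I$ and $n\in\mathbb N$, and write $\sqsubseteq$ for $\sqsubseteq_{k,n}$ on $A^*$. A word $w\in A^*$ *realizes* $(s,X)\in N$ if
$$\alpha(w)=s\quad\text{and}\quad X\subseteq\{\alpha(w') : w'\in A^*,\ w\sqsubseteq w'\}.$$
Every $w\in A^*$ realizes $\beta(w)$. If $w$ and $w'$ realize $\sigma$ and $\sigma'$, then $ww'$ realizes $\sigma\sigma'$, because $\sqsubseteq$ is compatible with concatenation.

**Lemma 4.** *At every stage of saturation, every element of $S$ is realized.*

*Proof.* This holds initially, and products of realized elements are realized. So suppose it holds for $S$, and let $\sigma=(e,E)\in S$ be idempotent. We must realize $\sigma^\sharp$.

Let $\varphi:A_S^*\to A^*$ be a morphism that fixes the letters of $A$ and sends each $\langle\tau\rangle$ to a word realizing $\tau$. Then $\varphi(v)$ realizes $\beta(v)$ for every $v\in A_S^*$.

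Let $r\in R_S(\sigma)$. Take $u\in A^*$ and $v\in A_S^*$ with $u\preceq_kv$, $\alpha(u)=r$ and $\beta(v)=\sigma$. The word $x=\varphi(v)$ realizes $\sigma$, and $x\sim x^2$ since $e$ is idempotent.

Moreover $u\preceq_kx$. Indeed, a marking of at most $k$ positions of $u$ is matched in $v$, and the matching marks lie on letters of $A$. All new letters of $v$ are therefore unmarked, and can be exchanged for their images under $\varphi$.

Lemma 2(2) now gives $x^q\sqsubseteq x^{q'}ux^{q''}$ with $q,q',q''\ge1$. The left side realizes $(e,E)$, and the right side realizes $(ere,ErE)$. By transitivity, $x^q$ realizes $(e,E\cup ErE)$.

Multiplying over all $r$, in any order, we see that
$$(e,E)\prod_{r\in R_S(\sigma)}(e,\;E\cup ErE)$$
is realized. Its first component is $e$. Its second component contains each $ErE$: choose $ErE$ in one factor and $E$ in all the others, and use $E^2=E$. Hence $\sigma^\sharp$ is realized. ∎

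**(c) ⇒ (b).** Given $k$ and $n$, take a word $w_0$ realizing the pair $(s,X)$ from (c). For each $j\ge1$, take $w_j\sqsupseteq w_0$ with $\alpha(w_j)\in X\cap\alpha(L_j)$. Since $\alpha$ recognizes the input languages, $w_j\in L_j$ for $0\le j\le m$.

**(b) ⇒ (a).** Consider a finite cover of $L_0$ by languages of $\mathcal P$. For some $k\in I$ and some $n$, all its members are unions of $\equiv_k$-monomials of degree at most $n$. Take $w_0,\dots,w_m$ as in (b). A member containing $w_0$ contains every $w_j$, so it meets every $L_j$.

## 5. Completeness: (a) ⇒ (c)

Now $S$ is the final set, and we write $R$ for $R_S$. Thus $S$ is a monoid, $\beta(A_S^*)=S$, and $\sigma^\sharp\in S$ for every idempotent $\sigma\in S$.

A language $Y\subseteq A^*$ *has type* $(s,X)\in N$ if $\alpha(Y)\subseteq\{s\}$ and there is $K\in\mathcal P$ with $Y\subseteq K$ and $\alpha(K)\subseteq X$. Here $\mathcal P$ is taken over the original alphabet $A$. A language may have several types. If $Y$ and $Y'$ have types $\sigma$ and $\sigma'$, then $YY'$ has type $\sigma\sigma'$, and $YaY'$ has type $\sigma\beta(a)\sigma'$ for $a\in A$.

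Call a language *typable* if it is a finite union of languages that have types in $S$. Typable languages are closed under subsets, finite unions, concatenation and marked concatenation. Our goal is to show that $A^*$ is typable.

If $r\notin R(\sigma)$, then the condition defining $R(\sigma)$ fails for some $k\in I$, and hence for all larger $k$. There are finitely many pairs $(r,\sigma)$. We can therefore **fix one $k\in I$** such that $u\preceq_kv$ implies $\alpha(u)\in R(\beta(v))$, for all $u\in A^*$ and $v\in A_S^*$.

For $x\in A^*$, let $[x]\subseteq A^*$ be its $\equiv_k$-class. This class belongs to $\mathcal P$, and the choice of $k$ gives
$$x\preceq_kv\quad\Longrightarrow\quad\alpha([x])\subseteq R(\beta(v)).\tag{$*$}$$

Write $\mathrm{Fact}(L)$ for the set of factors of words of $L$, including empty factors. The next lemma is the reason for introducing the new letters.

**Lemma 5 (contraction).** *Let $L\subseteq A^*$ be such that $\mathrm{Fact}(L)$ is typable. Then $L$ is a finite union of languages $Y$, for each of which there are $x\in Y$ and $v\in A_S^*$ such that $x\preceq_kv$ and $Y$ has type $\beta(v)$.*

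*Proof.* Fix a finite family of languages with union $\mathrm{Fact}(L)$, each with a chosen type in $S$.

Let $x\in L$. For each $\sim$-monomial over $A_S$ of degree at most $k$ that contains $x$, choose a marking that witnesses this. Taken together, these marks give a factorization
$$x=x_0a_1x_1\cdots a_jx_j,$$
where $j$ is bounded independently of $x$. Each $x_i$ lies in a member $F_i$ of our family, of type $\sigma_i$, say. Put
$$v=\langle\sigma_0\rangle a_1\langle\sigma_1\rangle\cdots a_j\langle\sigma_j\rangle,\qquad Y=L\cap F_0a_1F_1\cdots a_jF_j .$$
Then $x\in Y$, and $Y$ has type $\beta(v)$.

Each $x_i$ is unmarked in all the chosen markings, and $\alpha(x_i)=\alpha(\langle\sigma_i\rangle)$. The exchange principle therefore gives $x\preceq_kv$. As $j$ is bounded, only finitely many languages $Y$ arise. ∎

Let $\eta$ be the morphism $w\mapsto(\alpha(w),[w])$ from $A^*$ to the finite monoid $M\times(A^*/{\equiv_k})$.

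**Lemma 6 (iteration).** *Let $L\subseteq A^*$ be such that $\mathrm{Fact}(L)$ is typable and $\eta(L)$ consists of one idempotent. Then $L^*$ is typable.*

*Proof.* Call the languages $Y$ given by Lemma 5 *pieces*, and put $\ell=|N|^2$.

*Step 1. If $Z=Y_1\cdots Y_\ell$ is a product of $\ell$ pieces, then $ZL^*Z$ has a type in $S$.*

Let $x_i\preceq_kv_i$ be the words attached to $Y_i$. Among the $\ell+1$ pairs
$$\big(\beta(v_1\cdots v_i),\ \beta(v_{i+1}\cdots v_\ell)\big),\qquad0\le i\le\ell,$$
two coincide. Say that the indices $i<j$ both give $(\lambda,\mu)$. Then $\tau=\beta(v_{i+1}\cdots v_j)$ satisfies $\lambda\tau=\lambda$ and $\tau\mu=\mu$.

Choose $d\ge1$ such that $\sigma=\tau^d$ is idempotent, and write $\sigma=(e,E)$. Put
$$x=(x_{i+1}\cdots x_j)^d,\qquad v=(v_{i+1}\cdots v_j)^d .$$
Then $x\in L^+$, $x\preceq_kv$ and $\beta(v)=\sigma$. Also $\alpha(x)=e$, since $x$ lies in the language $(Y_{i+1}\cdots Y_j)^d$, which has type $\sigma$.

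As $\eta$ is constant on $L^+$, we have $\alpha(L^+)=\{e\}$ and $L^+\subseteq[x]$. By $(*)$, the language $L^+$ has type $(e,R(\sigma))$. This type need not lie in $S$. However,
$$ZL^*Z\subseteq Y_1\cdots Y_i\;L^+\;Y_{i+1}\cdots Y_\ell,$$
and the right side has type
$$\lambda\,(e,R(\sigma))\,\mu=\lambda\sigma\,(e,R(\sigma))\,\sigma\mu=\lambda\sigma^\sharp\mu\in S .$$

*Step 2. Boundedly many such factors suffice.*

Let $Z_1,\dots,Z_g$ be all the products of $\ell$ pieces. Their union is $L^\ell$. By Step 1, and since $\varepsilon\in\mathrm{Fact}(L)$, the language
$$T=\{\varepsilon\}\cup\bigcup_{i=1}^g\,(Z_i\cup Z_iL^*Z_i)$$
is typable.

Consider a product $z_1\cdots z_p$ of words of $L^\ell$. Choose $Z_i$ containing $z_1$, and let $j$ be the last index with $z_j\in Z_i$. Then $z_1\cdots z_j\in T$, and none of $z_{j+1},\dots,z_p$ lies in $Z_i$. Repeat on the remaining product. Each round uses a different $Z_i$, so there are at most $g$ rounds.

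Hence $(L^\ell)^*\subseteq T^g$, and so $L^*\subseteq T^g(L\cup\{\varepsilon\})^\ell$ is typable. ∎

We now use Simon's theorem [11] in the following form, proved in the appendix.

**Factorization forest theorem.** *Let $\eta:A^*\to H$ be a morphism to a finite monoid. Define*
$$W_0=A\cup\{\varepsilon\},\qquad W_{h+1}=W_hW_h\ \cup\bigcup_{f\in H,\ f^2=f}\big(W_h\cap\eta^{-1}(f)\big)^+ .$$
*Then $W_h=A^*$ for some $h$.*

**Lemma 7.** *The language $A^*$ is typable.*

*Proof.* We show by induction on $h$ that $\mathrm{Fact}(W_h)$ is typable.

The identity $\iota=(1,\{1\})$ is an idempotent of $S$. By $(*)$ with $x=v=\varepsilon$, the language $\{\varepsilon\}$ has type $(1,R(\iota))=\iota^\sharp\in S$. Each language $\{a\}=\{\varepsilon\}a\{\varepsilon\}$ is then typable too. This settles $h=0$.

For the induction step, first note that $\mathrm{Fact}(W_hW_h)\subseteq\mathrm{Fact}(W_h)\,\mathrm{Fact}(W_h)$. Next, let $L=W_h\cap\eta^{-1}(f)$ be nonempty, with $f$ idempotent. Then $\mathrm{Fact}(L)$ is typable by induction, so $L^*$ is typable by Lemma 6. Therefore
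$$\mathrm{Fact}(L^+)\subseteq\mathrm{Fact}(L)\,L^*\,\mathrm{Fact}(L)$$
is typable as well. ∎

**(a) ⇒ (c).** By Lemma 7, $A^*$ is a finite union of languages $Y_i$ with types $(s_i,X_i)\in S$. Choose $K_i\in\mathcal P$ with $Y_i\subseteq K_i$ and $\alpha(K_i)\subseteq X_i$. The languages $K_i$ with $s_i\in\alpha(L_0)$ cover $L_0$. By (a), one of them meets all of $L_1,\dots,L_m$, and its pair $(s_i,X_i)$ satisfies (c).

This completes the proof of Theorem 3, and hence of Theorem 1. ∎

**Remark.** Lemma 5 is the step that is specific to these two levels. A $\sim$-monomial sees an unmarked factor only through its $\sim$-class, and a single new letter can imitate that class. One level higher, the letter would have to imitate an $\equiv_k$-class, with $k$ chosen after the alphabet. No claim is made here about higher levels.

## Appendix. Proof of the factorization forest theorem

This is a version of the standard argument by ideals (see [11, 12]), with no attempt to optimize the bound.

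The sets $W_h$ increase with $h$. The *height* of a word is the least $h$ such that it lies in $W_h$. We bound the height on $\eta^{-1}(t)$ by induction on the size of the ideal $HtH$, largest first.

Let $\eta(w)=t$. Every factor $u$ of $w$ satisfies $H\eta(u)H\supseteq HtH$. Call $u$ *deep* if equality holds. By induction, the factors that are not deep have bounded height.

Repeatedly removing the shortest nonempty deep prefix, write $w=x_1\cdots x_nx'$. Each $x_i$ is deep. The word $x'$, and each $x_i$ without its last letter, is empty or not deep. So $x'$ and all the $x_i$ have height at most some $b$ independent of $w$.

Give each cut $i\in\{0,\dots,n\}$ the *colour* $(\eta(x_1\cdots x_i),\eta(x_{i+1}\cdots x_n))$. We claim that all factors between two distinct cuts of a given colour $(p,q)$ have the same image, and that this image is idempotent.

Let $f$ be the image of such a factor, so that $pf=p$ and $fq=q$. The factor is deep, so $f\in HtH\subseteq HpH$. Write $f=cpd=(cp)fd$. Then $f=(cp)^jfd^j$ for all $j\ge1$. Choosing $j$ with $(cp)^j$ idempotent gives $f=(cp)^jf\in Hpf=Hp$. Symmetrically, $f\in qH$.

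Now let $f,f'$ be two such images, possibly equal. From $f\in Hp$ and $pf'=p$ we get $ff'=f$. From $f'\in qH$ and $fq=q$ we get $ff'=f'$. This proves the claim.

Finally, we show by induction on $g$ that a factor $x_{i+1}\cdots x_j$ whose interior cuts carry at most $g$ colours has height at most $b+3g$. This is clear if it has no interior cut. Otherwise, pick one of those colours and split at all its interior occurrences, obtaining $y_0(y_1\cdots y_s)y_{s+1}$ with $s\ge0$. Each of $y_0,\dots,y_{s+1}$ has at most $g-1$ interior colours. By the claim, $y_1,\dots,y_s$ have the same idempotent image. Three more levels therefore suffice.

Hence $w$ has height at most $b+3|H|^2+1$. ∎
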